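# $q$–TORI AND ENERGY LOCALIZATION IN CRYSTALS OF ARBITRARY DIMENSION AND SIZE

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $q$–torus is a quasiperiodic motion of a nonlinear lattice which continues a few linear normal modes and leaves exponentially little energy to the others. Such tori have been described by formal Poincaré–Lindstedt series for the Fermi–Pasta–Ulam (FPU) chain. We prove that they exist as exact solutions in crystals of any dimension, with any number of atoms per cell and analytic finite-range interactions satisfying explicit nondegeneracy conditions. Cubic forces and acoustic branches are allowed. For any fixed number $s$ of excited modes, the threshold on the energy per cell does not depend on the size of the crystal, and most choices of wave vectors and amplitudes are admissible. The mode energies decay at the rate predicted by the formal series, up to an arbitrarily small loss in the exponent. The main step is an elimination of multiple resonances which requires no arithmetic condition on the wave vectors.

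## 1. Introduction

The vibrations of a crystal are commonly described as a superposition of normal modes, although this is exact only in the harmonic approximation. Lyapunov showed when a single mode survives the anharmonic forces. For several modes, as Poincaré understood, small divisors stand in the way. The experiment of Fermi, Pasta and Ulam [1955] added the question of whether such regular motions persist when the number of particles becomes large.

Let us take as an example the FPU lattice in $d$ dimensions,

$$\mathcal H=\sum_{l}\Big[\tfrac12\dot X_l^2+\sum_{r=1}^d\phi(X_{l+e_r}-X_l)\Big],\qquad \phi(z)=\frac{z^2}2+\frac{\alpha z^3}3+\frac{\beta z^4}4,\tag{1}$$

with $l\in\mathbb Z^d/N\mathbb Z^d$.

Bountis, Chechin and Sakhnenko [2010] review two sources of quasiperiodic motion in the chain, $d=1$. The first is discrete symmetry, which gives *bushes* of modes. A bush that repeats a fixed cell exists for arbitrarily large $N$, but contains only the finitely many wave vectors compatible with that cell. The second is the Poincaré–Lindstedt series for *$q$–tori* [Christodoulidi et al., 2010; Christodoulidi & Efthymiopoulos, 2013]. For the $\beta$–chain, this series assigns an energy proportional to $\varepsilon^{2j+1}$ to the modes first excited at order $j$, where $\varepsilon$ is the specific energy. The law is formal, and the review leaves the convergence of the series open. Three questions arise.

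Q1) Do $q$–tori exist when $\varepsilon$ is fixed and $N\to\infty$?

Q2) Do they exist in 2D and 3D crystals, with several atoms per cell and with cubic forces?

Q3) Does the exponential localization of the energies hold to all orders?

The closest earlier results are the following.

- KAM theory gives invariant tori of FPU chains for each fixed $N$ [Rink, 2001, 2006; Henrici & Kappeler, 2008], without a threshold uniform in $N$. The results at fixed specific energy surveyed by Bambusi et al. [2026] are statistical.
- The case of one mode, the $q$–breather, has been studied in finite 2D and 3D lattices [Ivanchenko et al., 2006]. It is carried to large sizes by repeating a small system [Kanakov et al., 2007].
- Kriecherbauer [2005] proved the existence of multiphase waves in infinite nearest-neighbor chains. These are *periodic* in time and have Diophantine wave numbers, so they do not close on a ring.
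- Wang [2019] constructed solutions of the nonlinear Schrödinger equation on the line which are quasiperiodic in space and time. There the spatial frequencies are among the parameters to be selected.

We answer Q1–Q3 affirmatively for periodic boundary conditions and any fixed number of modes. The scheme of proof is the multiscale Newton method of Craig & Wayne [1993] and Bourgain [2005], which builds on Fröhlich & Spencer [1983]. We use Cartan's estimate as in Bourgain et al. [2002]. The idea of finding a resonance-free annulus by semialgebraic geometry is due to Bourgain [2007]; see also Jitomirskaya et al. [2020].

In those elimination arguments each phase of the linear problem is moved by a frequency which may be varied. In a finite crystal the wave vectors are rational and cannot be varied, so $d$ of our $d+1$ phases are beyond our control. We overcome this by proving the Green's function estimate along all steep holomorphic curves. Each further resonance then lowers the dimension of the resonant set by one, by the parametrization theorem of Binyamini & Novikov [2019].

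Section 2 states the result and Section 3 constructs a first approximation. Section 4 sets up the induction, Section 5 eliminates the resonances, and Section 6 completes the proof. The two external tools are stated in Appendix A.

## 2. $q$–tori in crystals

### 2.1. Translational symmetry and the equation of the torus

Let $X_l\in\mathbb R^\nu$ be the mass-weighted displacement of the cell $l\in\mathbb Z^d$, and let

$$\mathcal H=\sum_l\Big[\tfrac12|\dot X_l|^2+V\big((X_{l+b})_{b\in\mathcal B}\big)\Big].\tag{2}$$

Here $\mathcal B\subset\mathbb Z^d$ is finite, and $V$ is real analytic near $0$ and vanishes there to second order. The dynamical matrix

$$D(\kappa)=\sum_{b,b'}\partial_b\partial_{b'}V(0)\,e^{i\kappa\cdot(b'-b)}$$

is Hermitian for real $\kappa$.

Choose $s$ *seed* wave vectors $k=(k_1,\dots,k_s)$, $k_i\in\mathbb R^d$. For $m\in\mathbb Z^s$ put $k\cdot m=\sum m_ik_i$ and $|m|=\sum|m_i|$. For $l\in\mathbb Z^d$ put $kl=(k_i\cdot l)_{i\le s}$. We look for solutions

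$$X_l(t)=U(\theta+kl+\omega t),\qquad U(\theta)=\sum_{m\in\mathbb Z^s}U_me^{im\cdot\theta},\tag{3}$$

on which the lattice translations act as rotations of the angles. The equations of motion become

$$E(U):=(\omega\cdot\partial)^2U+\sum_b(\partial_bV)\big((U(\theta+k(b'-b)))_{b'}\big)=0.\tag{4}$$

The size of the crystal does not appear in (4). If all $k_i$ belong to $(2\pi/N)\mathbb Z^d$, then (3) satisfies periodic boundary conditions with period $N$.

### 2.2. Assumptions and examples

Let $\mathcal U=\mathcal U_1\times\dots\times\mathcal U_s$, where each $\mathcal U_i\subset\mathbb R^d$ is bounded, open and connected. We assume:

**H0)** Zero modes are translations: $V((X_b+c)_b)=V((X_b)_b)$ for all real $c\in\ker D(0)$.

**H1)** On $\mathcal U_i$ we are given a nonconstant analytic function $\Omega_i>0$ such that $\Omega_i(\kappa)^2$ is a simple eigenvalue of $D(\kappa)$.

**H2)** For every integer $j\ge2$, $\det\big(D(j\kappa)-j^2\Omega_i(\kappa)^2\big)\not\equiv0$ on $\mathcal U_i$.

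Write $\Omega=(\Omega_i(k_i))_i$, and let $\psi_i$ be a unit eigenvector for the $i$th seed, chosen locally analytic in $k_i$.

**Lemma 1.** *For $|m|\ge2$, the function $\det\big(D(k\cdot m)-(\Omega\cdot m)^2\big)$ vanishes only on a null subset of $\mathcal U$.*

*Proof.* It suffices to show that this analytic function is not identically zero. If $m$ has one nonzero component, this is H2.

Let $m_i,m_j\ne0$ with $i\neq j$. The map $k\mapsto(\Omega\cdot m,k\cdot m)$ has rank $d+1$ wherever $\nabla\Omega_i(k_i)\ne\nabla\Omega_j(k_j)$. If there were no such point, $\Omega_i$ would be affine and nonconstant. The identity $\det(D-\Omega_i^2)=0$ would then extend to $\mathbb R^d$, which is impossible since $D$ is bounded. So the image of the map contains an open set, and the nonzero analytic function $\det(D(\kappa)-\sigma^2)$ cannot vanish on all of it. ∎

If the seeds have amplitudes $\sqrt{I_i}$, the Poincaré–Lindstedt series gives the frequencies $\Omega+\Gamma(k)I+O(|I|^2)$; see the proof of Lemma 3. The entries of the *twist matrix* $\Gamma$ do not depend on the phases of the $\psi_i$. They become analytic on $\mathcal U$ after multiplication by the determinants of Lemma 1 with $|m|=2$. Our last assumption is:

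**H3)** $\det\Gamma\not\equiv0$. Thus $\det\Gamma\ne0$ almost everywhere.

To check H3, add to $V$ a term $\frac\beta4\sum_r\ell_r^4$, where the $\ell_r$ are linear forms invariant under the translations in H0. Put $p_{ri}=|\ell_r((\psi_ie^{ik_i\cdot b})_b)|^2$. On the linear motion, the mean of $\ell_r^4/4$ is

$$\tfrac3{32}\sum_iI_i^2p_{ri}^2+\tfrac38\sum_{i<j}I_iI_jp_{ri}p_{rj}.$$

Hence $\Gamma$ changes by $\beta\Gamma^1$, where

$$\Gamma^1_{ij}=\frac3{8\Omega_i}(2-\delta_{ij})\sum_rp_{ri}p_{rj}.$$

If $\det\Gamma^1\not\equiv0$, then H3 fails for at most $s$ values of $\beta$. Note that $\det(2-\delta_{ij})=(-1)^{s-1}(2s-1)\ne0$.

***Example 1: The FPU lattice.*** For (1) we have $D(\kappa)=4\sum_r\sin^2(\kappa_r/2)$, and we take $\mathcal U_i=(0,2\pi)^d$. Assumptions H0 and H1 are clear, and H2 follows by evaluating at $(\pi,\dots,\pi)$. Evaluating at $k_1=\dots=k_s$ shows that $\det\Gamma^1\not\equiv0$. So in every dimension H3 holds for $\alpha=0$, $\beta\neq0$. For any other $\alpha$ it holds for all but at most $s$ values of $\beta$.

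***Example 2: A general crystal.*** Assume H0 and H1. Then H2 holds whenever each $\Omega_i$ somewhere exceeds half the largest phonon frequency. Suppose also that one bond, with linearized elongation $\ell$, is stretched by each seed branch. Using this single form, $\det\Gamma^1$ is a nonzero multiple of $\prod_ip_i^2$. So H3 holds for all but at most $s$ values of the quartic constant of that bond.

### 2.3. Main theorem of energy localization

For small $a>0$ and $\xi\in[1,2]^s$, put

$$C_i=\operatorname{Re}(\psi_ie^{i\theta_i}),\qquad S_i=\operatorname{Im}(\psi_ie^{i\theta_i}),\qquad U^{\rm lin}=a\sum_i\sqrt{\xi_i}\,C_i.$$

**Theorem 1.** *Assume H0–H3 and let $\delta,\eta\in(0,1)$. There are $a_0,C>0$ such that for every $0<a<a_0$ there is a finite union of cubes $\mathcal K_a\subset\mathcal U$, with $|\mathcal U\setminus\mathcal K_a|<\delta$, having the following property.*

*For **every** $k\in\mathcal K_a$, and all $\xi\in[1,2]^s$ outside a set of measure less than $\delta$, equation (4) has a real analytic solution $U$. Its frequencies $\omega=\Omega+a^2\Gamma\xi+O(a^4)$ are rationally independent, and*

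$$\sum_m(1+|m|)\,|U_m-U^{\rm lin}_m|\le Ca^2,\qquad\sum_m|U_m|\,a^{-(1-\eta)|m|}\le Ca^\eta.\tag{5}$$

The set $\mathcal K_a$ will be chosen so that the $2s$ vectors $\pm k_i$ are distinct modulo $2\pi\mathbb Z^d$. In a crystal of period $N$, put

$$\hat X_\kappa=N^{-d}\sum_lX_le^{-i\kappa\cdot l},\qquad E_\kappa=\tfrac12\big(|\dot{\hat X}_\kappa|^2+\langle D(\kappa)\hat X_\kappa,\hat X_\kappa\rangle\big).$$

Thus $E_\kappa$ is the harmonic energy per cell at wave vector $\kappa$. The *order* $n(\kappa)$ is the least $|m|$ with $k\cdot m\equiv\kappa$.

**Corollary.** *For every $N$, every $k\in\mathcal K_a\cap(2\pi/N)\mathbb Z^{sd}$ and every $\xi$ as above, the crystal of period $N$ has an embedded invariant $s$–torus with quasiperiodic flow. Its energy per cell is $\varepsilon=\frac12a^2\sum\Omega_i^2\xi_i+O(a^3)$. At all times,*

$$|E_\kappa|\le C\,n^2a^{2+2(1-\eta)(n-1)},\qquad n=n(\kappa)\ge1.\tag{6}$$

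*The constants do not depend on $N$. If the $\mathcal U_i$ are cubes and $N\to\infty$ with $a$ fixed, the proportion of lattice seeds in $\mathcal U$ which lie in $\mathcal K_a$ tends to a limit greater than $1-\delta/|\mathcal U|$.*

*Proof.* On the torus, $\hat X_\kappa=\sum_{k\cdot m\equiv\kappa}U_me^{im\cdot\theta}$. The second bound in (5) gives (6). The first gives the value of $\varepsilon$. It also shows that the $\psi_i$–component of $\hat X_{k_i}$ equals $\frac a2\sqrt{\xi_i}\,e^{i\theta_i}+O(a^2)$ in $C^1$, so the torus is embedded. The last claim holds because $\mathcal K_a$ is a finite union of cubes. ∎

In the $\beta$–chain, the modes first excited at order $j$ of the series have $n=2j+1$. So (6) is the law $\varepsilon^{2j+1}$, up to the loss $\eta$. We make no claim about fixed boundaries, about $s$ growing with $N$, about the stability of the tori, or about convergence of the series itself.

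## 3. The Poincaré–Lindstedt approximation

From now on $a$ is small, and $C$ denotes constants independent of $a$, of the parameters $y=(k,\xi)$, and of the stage $n$ of the induction. Real analytic objects are extended holomorphically, and distances between parameters are taken in the maximum norm. Put

$$L=\log(1/a),\qquad\rho_n=(1-\eta)L+2^{-n}\quad(n\ge-1),\qquad\|U\|_\rho=\sum_m|U_m|e^{\rho|m|}.$$

These are Banach algebra norms.

Let $M=\lceil12/\eta\rceil$. Choose a finite union of closed dyadic cubes $\mathcal K\subset\mathcal U$, with $|\mathcal U\setminus\mathcal K|<\delta/2$, on which:

- the vectors $\pm k_i$ are distinct modulo $2\pi\mathbb Z^d$;
- $\det\Gamma$ and all $\nabla\Omega_i$ are nonzero;
- the determinants of Lemma 1 with $2\le|m|\le M$ are nonzero.

Partition $\mathcal K\times[1,2]^s$ into cubes of a small side $r_0$, independent of $a$. We work in one of them, $Q_0$.

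Let $\Pi$ be the $L^2$–orthogonal projection which removes the constants in $\ker D(0)$ and the functions $S_1,\dots,S_s$. It affects only the harmonics $|m|\le1$, and is uniformly bounded in all our norms.

**Lemma 2.** *If $U$ is real and smooth, $U=U^{\rm lin}+O(a^2)$ in $C^1$, and $\Pi E(U)=0$, then $E(U)=0$.*

*Proof.* We have $E(U)=c+\sum\lambda_jS_j$ with $c\in\ker D(0)$. Now $E$ is the gradient of

$$\int\Big[-\tfrac12|\omega\cdot\partial U|^2+V\big((U(\theta+kb))_b\big)\Big]d\theta.$$

This functional is invariant under $U\mapsto U+c$ and under shifts of $\theta$. Hence $c=0$ and $\sum_j\lambda_j\langle\partial_iU,S_j\rangle=0$ for all $i$. Since $\langle\partial_iU,S_j\rangle=-\frac a2\sqrt{\xi_i}\,\delta_{ij}+O(a^2)$, all $\lambda_j$ vanish. ∎

**Lemma 3.** *On a complex neighborhood of $Q_0$ independent of $a$ there are holomorphic $\omega(y)$ and $U_0(y)$, real for real $y$, where $U_0$ has harmonics $|m|\le M$, such that*

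$$\omega=\Omega+a^2\Gamma\xi+O(a^4),\qquad U_0=U^{\rm lin}+O(a^2),$$

$$\|U_0-U^{\rm lin}\|_{\rho_{-1}}\le Ca^{2\eta},\qquad\|\Pi E(U_0)\|_{\rho_{-1}}\le Ca^{12}.$$

*There is also a holomorphic linear map $G^c(y)$, real for real $y$, defined on the $f\in\operatorname{ran}\Pi$ with harmonics $|m|\le1$ and with values having harmonics $|m|\le M$. In each norm $\|\cdot\|_{\rho_n}$ it satisfies*

$$\|G^cf\|\le Ca^{-2}\|f\|,\qquad\|\Pi E'(U_0)G^cf-f\|\le Ca^\eta\|f\|.$$

*Proof.* Write $U=\sum\operatorname{Re}(z_i\psi_ie^{i\theta_i})+U'$. Here $U'$ has harmonics $|m|\le M$ and is orthogonal to $\ker D(0)$ and to all $C_i,S_i$. On this space the multiplier $D(k\cdot m)-(\Omega\cdot m)^2$ is invertible. So the projection of (4) onto it determines $U'=O(|z|^2)$, analytic in $(z,\bar z,\omega,k)$.

By equivariance under shifts of $\theta$, the coefficient $U'_m$ is $z^m$ times an analytic function of $(|z_i|^2)_i$. A negative power of $z_i$ stands here for a power of $\bar z_i$. For $z_i=\sqrt{I_i}$, the component of $E$ along $C_i$ is therefore $\sqrt{I_i}\,(\Omega_i^2-\omega_i^2+O(|I|))$, and the bracket is analytic in $(I,\omega,k)$. Setting the brackets to zero gives $\omega=\Omega+\Gamma I+O(|I|^2)$. Now put $I=a^2\xi$.

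We have $|(U_0)_m|\le Ca^{|m|}$, which gives the bounds on $U_0$. It also shows that $E(U_0)$ is bounded in the norm with $e^\rho=c/a$, for a small constant $c$. Since $\Pi E(U_0)$ has only harmonics $|m|>M$, its $\rho_{-1}$–norm is at most $C(Ca^\eta)^{M+1}\le Ca^{12}$.

On functions $f$ orthogonal to all $C_i$, let $G^c$ be the inverse of the multiplier $D(k\cdot m)-(\omega\cdot m)^2$. The error is $O(a^\eta)\|f\|$.

By the twist condition there are vector fields $Z_i=O(a^{-2})$ in the variables $\xi$ with $Z_i\omega_j=\delta_{ij}$. Applying $Z_i$ to $\Pi E(U_0)$ and using Cauchy's estimate gives

$$\Pi E'(U_0)Z_iU_0=2\omega_ia\sqrt{\xi_i}\,C_i+O(a^{2\eta}),\qquad\|Z_iU_0\|\le Ca^{\eta-2}.$$

Since $\|aC_i\|$ is comparable to $a^\eta$, we may take $G^cC_i=Z_iU_0/(2\omega_ia\sqrt{\xi_i})$. ∎

The frequency vector $\omega(y)$ stays fixed for the rest of the proof.

## 4. Regular and singular sites

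### 4.1. Scales

Put $J=d+2$, $h_*=sd(d+1)+1$ and $\chi=A^{2h_*}$. The constant $A\ge s+5$ depends only on $s$ and $d$, and is fixed in Lemma 6.

Each stage $n\ge0$ has levels $j=1,\dots,J+1$, defined by

$$u_{n,1}=u_n,\qquad w_{n,j}=u_{n,j}^\chi,\qquad u_{n,j+1}=w_{n,j}^2,\qquad w_n=w_{n,J+1}.$$

Fix $u_0$ by $w_0=\sqrt L$, and let $u_{n+1}=\exp\sqrt{u_n}$. Choose $r_{n+1}\in[\frac12,1]\,e^{-3w_{n,J}}$ so that $r_n/r_{n+1}$ is an integer. Put $K_0=M$ and $\ell_0=0$, and for $n\ge1$ put $K_n=w_n^2$ and $\ell_n=w_n$.

Let $W_n=2^nLw_n/r_n$. The number $w_n$ is a fixed power of $u_n$, and $\log(1/r_n)$ is at most a power of $\log u_n$. So for any fixed $C$, small $a$ and all $n$,

$$W_n^C\le u_{n+1},\qquad w_{n+1}^C\le e^{u_n/2}.\tag{7}$$

In particular $K_nr_n\ll1$ for $n\ge1$, and $r_2\le a^4$.

We shall construct decreasing sets $\mathcal G_n$ of real parameters, with $\mathcal G_0=Q_0$. Let $\mathcal Q_n$ be the half-open grid cubes of side $r_n$ which meet $\mathcal G_n$. For $Q\in\mathcal Q_n$, let $Q^+$ be its complex $r_n$–neighborhood. The first inductive statement is:

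**(A$_n$)** On each $Q^+$ there is a holomorphic $U_n(y)$, real for real $y$, with harmonics $|m|\le2K_n$, such that

$$\|\Pi E(U_n)\|_{\rho_n}\le a^{10}e^{-4w_n},\qquad\|U_n-U_{n-1}\|_{\rho_{n-1}}\le a^7e^{-3w_{n-1}}.$$

The second bound is required for $n\ge1$, and $U_{n-1}$ refers to the parent cube. Lemma 3 gives (A$_0$). The shifts in (4) are bounded on these functions even for complex $k$, because $K_n|\operatorname{Im}k|\le C$.

### 4.2. The shifted linear equations

For $p=(\sigma,\kappa,y)$ define a matrix on $\mathbb Z^s$ with $\nu\times\nu$ blocks,

$$H_n(p)_{mm'}=\big[D(\kappa+k\cdot m)-(\sigma+\omega\cdot m)^2\big]\delta_{mm'}+\sum_{c\in\mathcal B-\mathcal B}(T^c_n)_{m-m'}\,e^{ic\cdot(\kappa+k\cdot m')},$$

where

$$T_n^c(\theta)=\sum_{b'-b=c}\Big[\partial_b\partial_{b'}V\big((U_n(\theta+k(b''-b)))_{b''}\big)-\partial_b\partial_{b'}V(0)\Big].$$

Then $H_n(0,0,y)=E'(U_n)$. With the notation $p+v=(\sigma+\omega\cdot v,\kappa+k\cdot v,y)$, we have

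$$H_n(p+v)_{mm'}=H_n(p)_{m+v,m'+v}.$$

The statements (A$_i$), $i\le n$, give

$$\|T_n^c\|_{\rho_{n-1}}\le Ca^\eta,\qquad\|T^c_n-T^c_i\|_{\rho_{n-1}}\le Ca^7e^{-3w_i}\quad(i<n).\tag{8}$$

For matrices we use the submultiplicative norm $\|F\|_\rho=\sup_{m'}\sum_m|F_{mm'}|e^{\rho|m-m'|}$. It bounds the operator norm. Let $\mathbf 1_v$ be the block column with the identity at $v$ and zeros elsewhere.

For real $p$ define the *defect*

$$\Delta_{n,j}(p)=\min_g\Big\{\|H_n(p)g-\mathbf 1_0\|_{\rho_n}+e^{-w_{n,j}}\|g\|_{\rho_n}\Big\},$$

where $g$ runs over block columns supported in $|m|\le\ell_n$. The defect is at most 1 and is nonincreasing in $j$. A minimizer has norm at most $e^{w_{n,j}}$. So a change of size $\epsilon$ in the matrix changes the defect by at most $\epsilon e^{w_{n,j}}$.

Let $\delta_*=1/(16\sup\|\Pi\|^2)$. A site $v$ is *regular at level $j$* for $p$ if $\Delta_{n,j}(p+v)<\delta_*$, and *singular* otherwise. A regular site has a column $g^v$, supported within $\ell_n$ of $v$, with

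$$\|g^v\|\le e^{w_{n,j}},\qquad\|H_n(p)g^v-\mathbf 1_v\|<\delta_*,\tag{9}$$

where the weights are centered at $v$.

Put $\Lambda=1+(1+\max\|D\|)^{1/2}$. Taking $g=\mathbf 1_0(D(\kappa)-\sigma^2)^{-1}$ shows that

$$|\sigma|\ge\Lambda-1\quad\Longrightarrow\quad\Delta_{n,j}(p)<\delta_*/2.\tag{10}$$

Let $p$ be real, with $|\sigma|\le C$ and $y$ within $r_n/2$ of $Q$, and let $P$ be the cutoff to $|m|\le3K_{n+1}$. The matrix $H_nP$ is holomorphic and $O(K_{n+1}^2)$ on the complex ball of radius $1/K_{n+1}$ about $p$. By Cauchy's estimate and (7), for $p'$ in the ball of half that radius,

$$\|(H_n(p)-H_n(p'))P\|_{\rho_n}\le e^{u_n}|p-p'|.\tag{11}$$

For real $p'$ in that ball and $|v|\le w_{n+1}$, it follows that

$$|\Delta_{n,j}(p+v)-\Delta_{n,j}(p'+v)|\le e^{2w_{n,j}}|p-p'|.\tag{12}$$

### 4.3. Steep curves

At stages $n=0,1$ we call the components of $k$ *active* and put $\lambda_n=1$. At stages $n\ge2$ the components of $\xi$ are active and $\lambda_n=a^2$. In all cases $\lambda_n\ge r_n^{1/2}$. Thus the wave vectors are varied only twice, which is why the theorem holds on whole cubes of them.

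Each $v\ne0$ has an active coordinate $x$, called its *type*, and a real number $\alpha_v$ of size comparable to $\lambda_n|v|$, such that on $Q_0^+$

$$|\partial_x(\omega\cdot v)-\alpha_v|\le|\alpha_v|/10,\qquad|\partial_x(k\cdot v)|\le C_0|\alpha_v|.\tag{13}$$

To see this, let $\alpha_v$ be the largest in modulus of the numbers $v_i\partial_r\Omega_i$ when $n\le1$, and of the numbers $a^2(\Gamma^Tv)_i$ when $n\ge2$, evaluated at the center of $Q_0$. Then (13) follows from Lemma 3 if $r_0$ is small. The constants, including $C_0\ge1$, do not depend on $r_0$. There are at most $sd$ types.

Put $C_1=50\Lambda C_0$ and $C_2=\Lambda+2C_1+2$. A curve $p(\tau)=(\sigma,\kappa,y)(\tau)$ is *admissible at stage $n$* in $Q$ if it is holomorphic for $|\tau|\le20$, real for real $\tau$, has $y(\tau)\in Q^+$, and satisfies

$$|\sigma(\tau)-\sigma(0)|,\ |\kappa(\tau)-\kappa(0)|\le C_1+2^{-n},$$

$$|\sigma(1)-\sigma(-1)|\ge2\Lambda+1-2^{-n},\qquad\min_{[-1,1]}|\sigma|\le\Lambda.$$

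On such a curve $|\sigma|\le C_2$. The second inductive statement is:

**(B$_n$)** For every admissible curve and every level $j$,

$$\big|\{\tau\in[-1,1]:\Delta_{n,j}(p(\tau))\ge e^{-u_{n,j}}\}\big|\le e^{-u_{n,j}}.$$

Let us prove (B$_0$), writing $u=u_{0,j}$. Along the curve, $\det(D(\kappa)-\sigma^2)$ is bounded. Its modulus is at least 1 at one of the points $\tau=\pm1$, since $|\sigma|\ge\Lambda$ there. By Theorem A.1, $\|(D(\kappa)-\sigma^2)^{-1}\|\le e^{Cu}$ outside a set of measure $e^{-u}$. At such points

$$\Delta_{0,j}\le Ce^{Cu}(a^\eta+e^{-u^\chi})<e^{-u},$$

because $u^\chi\le\sqrt L$.

## 5. Elimination of multiple resonances

In this section we assume (A$_i$) and (B$_i$) for $i\le n$. We define $\mathcal G_{n+1}$ as the set of $y\in\mathcal G_n$ which satisfy the following three conditions.

**R1)** All sites with $r_n^{-2}<|m|\le K_{n+1}$ are regular at level $J$ for $(0,0,y)$. For $n=0$ we require this for $2\le|m|\le K_1$.

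**R2)** All sites with $r_n^{-2}<|m|\le r_{n+1}^{-2}$ are regular at level $J+1$ for $(0,0,y)$.

**R3)** For $1\le j\le J+1$, put $R_i=u_{n+1,j}^{A^i}$. For each such $j$ and all real $(\sigma,\kappa)$ with $|\sigma|\le C_2$, at least one of the annuli

$$R_{2h}<|v|\le R_{2h+1},\qquad0\le h<h_*,$$

contains only sites regular at level $J$ for $(\sigma,\kappa,y)$.

The defect is continuous in $y$ and periodic in $\kappa$. So these conditions are open in the interior of each cube.

To estimate their measure, fix a segment $I$ of length $r_n$ which crosses $Q\in\mathcal Q_n$ parallel to an active coordinate $x$.

**Lemma 4.** *If $m$ has type $x$ and $|m|>r_n^{-2}$, then $m$ is singular at level $j$ for $(0,0,y)$ on a subset of $I$ of measure at most $Cr_ne^{-u_{n,j}}$.*

*Proof.* Cover $I$ by intervals $x=x_0+2\Lambda\tau/\alpha_m$, $|\tau|\le1$. Their length is $O(r_n^{3/2})$. If $m$ is singular somewhere on one of them, the curve $(0,0,y(\tau))+m$ is admissible by (10) and (13). Apply (B$_n$) and sum over the intervals. ∎

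### 5.1. One resonance removes one dimension

We regard $q=(x,\sigma,\kappa)$ as a point of the box $\mathcal X=I\times[-C_2,C_2]\times[0,2\pi]^d$.

A *patch* of dimension $\mu$ is a polynomial map $\varphi:\mathbb C^\mu\to\mathbb C^{d+2}$ with real coefficients, which sends the polydisc of radius 2 into a set of diameter at most 1 lying within $r_n/2$ of $\mathcal X$. Its *trace* is $\varphi([-1,1]^\mu)$.

In the next two lemmas, the constants $C$ appearing as exponents of $B$, $|v|$ or $R$ depend only on $s$ and $d$.

**Lemma 5.** *Let $\varphi$ be a patch of dimension $1\le\mu\le J$ and degree at most $B$, where $W_n\le B\le w_{n+1}$. Let $j\le J$ and $w_{n+1}^{-1}\le\gamma\le W_n^{-1}$. Then there is a set $\mathcal E\subset\mathbb R$, with $|\mathcal E|\le B^C\gamma$, having the following property.*

*Let $v$ have type $x$, with $\lambda_n|v|\ge\gamma^{-3}$ and $|v|\le w_{n+1}$. There are at most $(B|v|)^C$ patches, of dimension $\mu-1$ and degree at most $(B|v|)^C$, whose traces come within $Ce^{-u_{n,j}}$ of every $q\in\mathcal X$ such that:*

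- *$q$ is within $e^{-3w_{n,j}}$ of the trace of $\varphi$;*
- *the $x$–coordinate of $q$ is not in $\mathcal E$;*
- *$v$ is singular at level $j$ for $q$.*

It is essential that $\mathcal E$ does not depend on $v$.

*Proof.* Write $u=u_{n,j}$ and $w=w_{n,j}$, and let $f$ be the $x$–component of $\varphi$.

*Step 1: near-critical values.* Apply Theorem A.2, with $r=1$, to the set

$$\{z\in(-\tfrac32,\tfrac32)^\mu:\ |\partial_if(z)|<\gamma\text{ for all }i\}.$$

It is covered by $B^C$ images of a cube under maps with bounded derivatives and with values in the set. On each image, $f$ oscillates by $O(\gamma)$. So $f$ maps the set into $B^C$ intervals of length $O(\gamma)$. Let $\mathcal E$ be the $\gamma$–neighborhood of these intervals.

*Step 2: a nearby point of small defect.* Given $q$ as in the statement, choose $z_0\in[-1,1]^\mu$ with $|\varphi(z_0)-q|\le e^{-3w}\le\gamma$. Then $|\partial_if(z_0)|\ge\gamma$ for some $i$. Moreover, $\Delta_{n,j}(\varphi(z_0)+v)\ge\delta_*/2$ by (12). Put

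$$z(\tau)=z_0+\tau he_i,\qquad h=\frac{2\Lambda}{\alpha_v\,\partial_if(z_0)}=O(\gamma^2).$$

The first two derivatives of $\varphi$ are bounded by Cauchy's estimate. So for $|\tau|\le20$, the point $\varphi(z(\tau))$ moves by $O(\gamma^2)$, and $\partial_if(z(\tau))=(1+O(\gamma))\,\partial_if(z_0)$.

By (13), along the curve $\varphi(z(\tau))+v$ we have

$$|d\sigma/d\tau-2\Lambda|\le\Lambda/4,\qquad|d\kappa/d\tau|\le\tfrac52\Lambda C_0.$$

By (10), $|\sigma(0)|\le\Lambda$. So this curve is admissible. By (B$_n$) there is a real $z_1$ with

$$|z_1-z_0|\le e^{-u},\qquad\Delta_{n,j}(\varphi(z_1)+v)<e^{-u}.$$

*Step 3: a separating polynomial.* Consider the columns $|m'|\le\ell_n$ of $H_n(\varphi(z)+v)$. For real $z$, deleting the rows $|m|>B^2$ costs at most $e^{-3w_n}$ in the $\rho_n$–norm, by (8).

The remaining finite matrix is holomorphic and bounded by $e^{C|v|}$ on the polydisc of radius 2. Its Taylor polynomial $\tilde H(z)$ of degree $(B|v|)^2$ therefore approximates it within $e^{-3w_n}$ on $[-\frac32,\frac32]^\mu$. For real $z$ define

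$$\tilde\Delta(z)^2=\min_g\big\{\|\tilde H(z)g-\mathbf 1_0\|_{2}^2+e^{-2w}\|g\|_{2}^2\big\},$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt $\ell^2$ norm with the same weights $e^{\rho_n|m|}$.

This least squares problem has a positive definite Gram matrix. By Cramer's rule, $\tilde\Delta^2$ is a quotient of real polynomials of degree at most $(B|v|)^C$, with positive denominator. There are $O(B^{2s})$ sites, so comparison of the $\ell^1$ and $\ell^2$ norms gives

$$\tilde\Delta(z_0)\ge C^{-1}B^{-s}>B^{-s-1}>Ce^{-u}\ge\tilde\Delta(z_1).$$

Let $F$ be the numerator of $\tilde\Delta^2-B^{-2s-2}$. It does not depend on $q$, and it changes sign between $z_0$ and $z_1$. Thus $F\not\equiv0$, and $F$ has a zero within $e^{-u}$ of $z_0$.

Apply Lemma A.3 to $F$, with a degree bound $(B|v|)^C\ge B^2$. The compositions $\varphi\circ\zeta$, with the maps $\zeta$ given there, are the required patches. If no $q$ as in the statement exists, no patches are needed. ∎

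### 5.2. Existence of a regular annulus

**Lemma 6.** *For a suitable $A=A(s,d)$, the set $\mathcal G_n\setminus\mathcal G_{n+1}$ has relative measure at most $u_{n+1}^{-1/10}$ in each $Q\in\mathcal Q_n$. For $n=0$ one must add a term which tends to zero with $a$. For $n\ge2$ the bound holds on every slice $k=\mathrm{const}$.*

*Proof.* By Lemma 4, (7) and Fubini's theorem, the sites $|m|>r_n^{-2}$ in R1 and R2 remove a relative measure at most

$$C(3K_{n+1})^se^{-u_{n,J}}+C(3r_{n+1}^{-2})^se^{-w_{n,J}^2}\le u_{n+1}^{-1}.$$

For each of the finitely many sites $2\le|m|\le r_0^{-2}$, Lemma 1 shows that $\Delta_{0,J}((0,0,y)+m)\to0$ as $a\to0$, for almost every $y$. This accounts for the additional term at $n=0$.

Suppose that R3 fails at $y$. Then, for some $j$ and some $(\sigma,\kappa)$, each of the $h_*$ annuli contains a singular site. At least $J$ of these sites have the same type $x$. Call them $v_1,\dots,v_J$, lying in the annuli $h_1<\dots<h_J$. They are singular at all levels up to $J$.

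There are boundedly many choices of $j$, $x$ and the $h_i$. Fix one, and fix a segment $I$ parallel to $x$. Put

$$B_i=R_{2h_i}^{\,c},\qquad\gamma_i=R_{2h_i}^{-1/4},$$

where $c=c(s,d)>0$ is so small that $B_i^{C+1}\gamma_i\le R_{2h_i}^{-1/8}$ for the exponent $C$ of Lemma 5. By (7), $B_i\ge W_n$, $\gamma_i\le W_n^{-1}$ and $\lambda_n|v_i|\ge\gamma_i^{-3}$.

Cover $\mathcal X$ by the traces of $O(r_n^{-J})\le B_1$ affine patches of dimension $J$. Now apply Lemma 5 successively for $i=1,\dots,J$. At step $i$ we use the level $J+1-i$, and we apply the lemma to all current patches and to all $v$ of type $x$ in the annulus $h_i$.

Suppose that before step $i$ the number and the degrees of the patches are at most $B_i$. Then:

- The sets $\mathcal E$ have total measure at most $B_i^{C+1}\gamma_i\le u_{n+1}^{-1/8}$.
- The number and the degrees of the new patches are at most $R_{2h_i+1}^{C'}$, with $C'=C'(s,d)$. This is at most $B_{i+1}$ if $A\ge C'/c$, which fixes $A$.
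- The accuracy obtained suffices for the next step, since $Ce^{-u_{n,j'}}\le e^{-3w_{n,j'-1}}$ at every level $j'\ge2$.

After $J$ steps the patches are at most $w_{n+1}^{C'}$ points. Hence $x$ lies in one of the sets $\mathcal E$, or within $Ce^{-u_n}$ of one of $w_{n+1}^{C'}$ numbers. By (7), the measure of such $x$ is at most $Cu_{n+1}^{-1/8}$.

Divide by $r_n\ge u_{n+1}^{-1/100}$, apply Fubini's theorem, and sum over the choices made. For $n\ge2$, all the segments used keep $k$ fixed. ∎

## 6. Construction of the tori

Fix $Q'\in\mathcal Q_{n+1}$ and a point $y'\in Q'\cap\mathcal G_{n+1}$. We prove (A$_{n+1}$) and (B$_{n+1}$) on $Q'$. Unmarked norms in this section are $\rho_n$–norms.

### 6.1. Correction of the torus

Put $K=K_{n+1}$, and let $P_K$ be the cutoff to $|m|\le K$.

Every site $2\le|m|\le K$ has a column $g^m$ as in (9) at the point $(0,0,y')$. It comes either from R1 at stage $n$, or from R1 or R2 at an earlier stage $i$. In the second case its norm is at most $e^{w_i}$, and (8) allows us to replace $H_i$ by $H_n$. By (11) we may also replace $y'$ by any $y\in Q'^+$. We obtain, on $Q'^+$,

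$$\|g^m\|\le e^{w_{n,J}},\qquad\|E'(U_n)g^m-\mathbf 1_m\|\le2\delta_*,$$

with weights centered at $m$. We choose $g^{-m}$ to be the conjugate reflection of $g^m$, which is allowed because $E$ is real.

Define $G$ on $\operatorname{ran}(P_K\Pi)$ by these columns for $|m|\ge2$, and by $G^c$ for $|m|\le1$. By Lemma 3, (8) and the choice of $\delta_*$,

$$\|G\|\le Ca^{-2}e^{w_{n,J}},\qquad\|(I-P_K\Pi E'(U_n)G)P_K\Pi\|\le\tfrac14.$$

On functions with harmonics $|m|\le K$, consider the map

$$f\mapsto\Pi f-P_K\Pi E(U_n+G\Pi f).$$

On the ball of radius $2a^{10}e^{-4w_n}$, its Lipschitz constant is at most $\frac14+C\|G\|^2a^{10}e^{-4w_n}\le\frac12$. By (A$_n$) it maps this ball into itself. Its fixed point $f$ is holomorphic in $y$, is real for real $y$, and lies in $\operatorname{ran}\Pi$.

Put $U_{n+1}=U_n+Gf$. This function has harmonics $|m|\le2K$, and $\|U_{n+1}-U_n\|\le a^7e^{-3w_n}$. Moreover, $P_K\Pi E(U_{n+1})=0$ and $\|E(U_{n+1})\|\le CK^2$. Therefore

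$$\|\Pi E(U_{n+1})\|_{\rho_{n+1}}\le CK^2e^{-2^{-n-1}K}\le a^{10}e^{-4w_{n+1}}.$$

This is (A$_{n+1}$).

### 6.2. The estimate along steep curves

Fix a level $j$ and put $u=u_{n+1,j}$. Let $p(\tau)$ be admissible at stage $n+1$ in $Q'$, and write $H(\tau)=H_{n+1}(p(\tau))$. Divide $[-1,1]$ into equal intervals of half-length $\varrho\in[r_{n+1}/2,r_{n+1}]$. Let $\tau_0$ be the center of one of them.

Apply R3 to $p'=(\sigma(\tau_0),\kappa(\tau_0),y')$. It gives a regular annulus $R<|v|\le R^A$, with $u\le R\le u^{\chi/A^2}$. Divide the ball $|m|\le R^A$ into the set $Y$ of sites singular at level $J$ for $p'$, and its complement $Z$. Then $Y$ lies in $|m|\le R$.

*Columns for $Z$.* On the disc $|\tau-\tau_0|\le20\varrho$ we have $|p(\tau)-p'|\le Cr_{n+1}$. So by (8) and (11), the columns (9) for $m\in Z$ satisfy

$$\|H(\tau)g^m-\mathbf 1_m\|\le\tfrac14\tag{14}$$

throughout this disc.

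*Columns for $Y$.* For $m\in Y$, the curve $p(\tau)+m$ is admissible at stage $n$. Indeed, the shift varies by at most $Cw_{n+1}r_{n+1}\ll2^{-n}$, and the last condition of admissibility holds at $\tau_0$ by (10).

Since $|Y|e^{-u_{n,J+1}}<\varrho$, statement (B$_n$) gives a real $\tau_*$, with $|\tau_*-\tau_0|\le\varrho$, at which all these curves have level $J+1$ defect less than $e^{-u_{n,J+1}}$. By (8), the corresponding columns $g^m$ satisfy (14) at $\tau=\tau_*$. Their norms are at most $e^{w_n}$.

*Reduction to $Y$.* Let $\mathbf G$ be the matrix formed by all these columns; it does not depend on $\tau$. Let $F(\tau)$ be the square matrix obtained from $H(\tau)\mathbf G$ by keeping the rows $|m|\le R^A$. On the disc,

$$\|H\mathbf G\|\le e^{2w_n},\qquad\|F_{ZZ}-I\|\le\tfrac14,\qquad\|F_{YZ}\|\le\tfrac14.$$

The Schur complement $S=F_{YY}-F_{YZ}F_{ZZ}^{-1}F_{ZY}$ is therefore holomorphic, with $\|S\|\le2e^{2w_n}$. At $\tau_*$ we have $\|F-I\|\le\frac14$, hence $\|S-I\|\le\frac12$. So, with $\mathcal N=3\nu|Y|w_n$,

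$$|\det S|\le e^{\mathcal N}\ \text{ on the disc},\qquad|\det S(\tau_*)|\ge e^{-\mathcal N}.$$

By Theorem A.1, $|\det S|\ge e^{-C\mathcal Nu}$ on our interval, outside a set of measure $\varrho e^{-u}$.

Now $|Y|\le(3R)^s$, and $u,w_n,\rho_n\le R$. Outside the exceptional set, Cramer's rule gives $\|S^{-1}\|\le\exp(R^{s+3})$, including the weight $e^{2\rho_nR}$. Block inversion then gives $\|F^{-1}\|\le\exp(2R^{s+3})$. If $Y$ is empty, this bound holds on the whole interval.

*The new column.* Put $g=\mathbf GF^{-1}\mathbf 1_0$. It is supported in $|m|\le R^A+\ell_n\le\ell_{n+1}$. Both $g$ and $Hg-\mathbf 1_0$ have norm at most $\exp(3R^{s+3})$, and $Hg-\mathbf 1_0$ vanishes for $|m|\le R^A$. Consequently

$$\Delta_{n+1,j}(p(\tau))\le\exp\big(3R^{s+3}-2^{-n-1}R^A\big)+\exp\big(3R^{s+3}-u^\chi\big)<e^{-u}.$$

Summing the exceptional measures over the intervals proves (B$_{n+1}$). The induction is complete.

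### 6.3. Proof of Theorem 1

Carry out the construction in each initial cube. By Lemma 6, the complement of $\mathcal G_2$ in $\mathcal K\times[1,2]^s$ has measure tending to zero with $a$. After the faces of the cubes of $\mathcal Q_0$ and $\mathcal Q_1$ are removed, $\mathcal G_2$ is open. The measure of its section at $k$ is then a lower semicontinuous function of $k$.

So the set of $k$ whose section has measure greater than $1-\delta/2$ is open. By Fubini's theorem, its measure tends to $|\mathcal K|$ as $a\to0$. Choose in it a finite union of cubes $\mathcal K_a$ with $|\mathcal U\setminus\mathcal K_a|<\delta$.

Fix any $k\in\mathcal K_a$. By Lemma 6, the stages $n\ge2$ remove from its section a set of measure at most $\sum_{n\ge2}u_{n+1}^{-1/10}<\delta/2$. We also remove the set of $\xi$ for which $\omega\cdot m=0$ for some $m\ne0$. This set is null by (13).

For the remaining $\xi$, (A$_n$) shows that $U_n$ converges in the norm with $\rho=(1-\eta)L$. The limit $U$ is real and analytic, and satisfies

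$$\|U-U_0\|_\rho\le Ca^7,\qquad\Pi E(U)=0.$$

Lemma 3 now gives (5), and Lemma 2 gives $E(U)=0$. ∎

## Appendix A. Elements of complex analysis and semialgebraic geometry

The first result is a standard form of Cartan's lower bound [Levin, 1996, Lecture 11].

**Theorem A.1.** *Let $f$ be holomorphic for $|z|\le20$, with $|f|\le e^{\mathcal N}$ and $\mathcal N\ge1$. Suppose that $|f(z_*)|\ge e^{-\mathcal N}$ at some $z_*\in[-1,1]$. Then for every $u\ge1$ we have $|f|\ge e^{-C\mathcal Nu}$ on $[-1,1]$ outside a set of measure at most $e^{-u}$. The constant $C$ is absolute.*

The second is the Yomdin–Gromov lemma with polynomial bounds [Binyamini & Novikov, 2019, Theorem 1].

**Theorem A.2.** *Let $X\subset[0,1]^n$ be a semialgebraic set of dimension $\mu$, defined by polynomial equations and strict inequalities whose degrees sum to $B$. For each integer $r\ge1$, the set $X$ is covered by the images of at most $\mathrm{poly}_n(B)\,r^\mu$ maps $\phi:(0,1)^\mu\to X$ satisfying $|\partial^\alpha\phi|\le\alpha!$ for $|\alpha|\le r$.*

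**Lemma A.3.** *Let $F\not\equiv0$ be a real polynomial on $\mathbb R^\mu$ of degree at most $B$, where $B$ is a large integer. There are at most $B^{C(\mu)}$ real polynomial maps $\zeta:\mathbb C^{\mu-1}\to\mathbb C^\mu$, of degree at most $B$, which send the polydisc of radius 2 into the polydisc of radius $7/4$. Every zero of $F$ in $(-\frac32,\frac32)^\mu$ lies within $e^{-B}$ of some $\zeta([-1,1]^{\mu-1})$.*

*Proof.* The zero set has dimension at most $\mu-1$. After rescaling, apply Theorem A.2 with $r=B+1$, adding dummy variables if necessary. This gives maps $\phi$ with $|\partial^\alpha\phi|\le3\alpha!$.

Cover $(0,1)^{\mu-1}$ by cubes of half-side $B^{-2}$ with centers $z_0$ in $(0,1)^{\mu-1}$. Let $\zeta(z)$ be the Taylor polynomial of degree $B$ of $\phi$ at $z_0$, evaluated at $z_0+B^{-2}z$. On the polydisc of radius 2 we have $|\zeta(z)-\phi(z_0)|\le CB^{-2}$. On the real cube, the Taylor remainder is at most $3(\mu B^{-2})^{B+1}\le e^{-B}$. ∎
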